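\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem{setup}[thm]{Setup}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ucov}[1]{\widetilde{#1}}
\newcommand{\actson}{\curvearrowright}
\newcommand{\ifsv}[1]{|\mkern-1.5mu|\mkern-1.5mu|#1|\mkern-1.5mu|\mkern-1.5mu|}
\DeclareMathOperator{\id}{id}

\title[A mapping theorem for integral foliated simplicial volume]
{A mapping theorem\\ for integral foliated simplicial volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
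  We prove that collapsing amenable subgroups preserves the norms
  that underlie the integral foliated simplicial volume of aspherical
  manifolds, for every essentially free parameter space.

  It follows that this volume is additive under amenable gluings in
  all dimensions, and that it equals the ordinary simplicial volume
  whenever the fundamental group has a non-trivial amenable normal
  subgroup.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Gromov asked whether a closed aspherical manifold~$M$ with simplicial
volume $\|M\|=0$ must have Euler characteristic
zero~\cite[p.~232]{gromovasym}. The integral foliated simplicial
volume~$\ifsv M$ is an upper bound for~$\|M\|$ that does control the
Euler characteristic~\cite{gromovmetric,schmidt}. This leads to the
following question of L\"oh, Moraschini and
Sauer~\cite[Question~1.1]{LMS}.

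\begin{question}\label{q:main}
  Does $\|M\|=0$ imply $\ifsv M=0$ for oriented closed connected
  aspherical manifolds~$M$?
\end{question}

They prove that $\ifsv M=0$ if $M$ is aspherical and has an amenable
open cover of multiplicity at most~$\dim M$. For ordinary simplicial
volume, the corresponding vanishing theorem is one instance of an exact
principle: amenable subgroups can be collapsed without changing
$\ell^1$-seminorms~\cite{vbc,BBFIPP}. The usual proofs of this
principle average over amenable groups, which is impossible with
integer coefficients. We show that the principle nevertheless holds in
the integral foliated setting.

For a $\Gamma$-set~$Y$, we consider the oriented chain complex of the
full simplex on~$Y$. A parameter space~$\alpha$ gives a
seminorm~$\|\cdot\|^\alpha$ on its cycles
(Section~\ref{subsec:oriented}).

\begin{thm}[mapping theorem]\label{thm:main}
  Let $M$ be a connected aspherical manifold or CW-complex with
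  countable fundamental group~$\Gamma$ and let $\alpha$ be an
  essentially free standard $\Gamma$-space. Let $Y$ be a $\Gamma$-set
  with amenable stabilisers and let $q\colon\ucov M\to Y$ be a
  $\Gamma$-equivariant map of sets. Then every cycle
  $z\in C_n(M;\Z)$ satisfies
  \[ \ifsv{[z]}^\alpha=\|q_*z\|^\alpha. \]
\end{thm}

The vanishing theorem of L\"oh, Moraschini and Sauer is the case
$q_*z=0$ (Corollary~\ref{cor:colour}). The idea of replacing averages
by Rokhlin partitions comes from their work and from earlier work of
Sauer~\cite{sauer}. We apply it to bounding chains as well as to
cycles. We also dispose of degenerate simplices without barycentric
subdivision, which costs a factor~$(n+1)!$ in~\cite{LMS}. Together,
these two steps give an equality.

We do not answer Question~\ref{q:main} or Gromov's question in
general. What we obtain are the following exact formulas, and a
positive answer to Question~\ref{q:main} for the manifolds in
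Corollary~\ref{cor:question}.

\subsection{Application to gluings}

We call an oriented compact connected manifold~$W$ of dimension at
least~$2$ \emph{admissible} if $W$ is aspherical and every component
of~$\partial W$ is aspherical, is $\pi_1$-injective, and has amenable
fundamental group. The boundary may be empty.

\begin{thm}[additivity]\label{thm:add}
  Let $M$ be an oriented closed connected manifold obtained from
  admissible manifolds $W_1,\dots,W_r$ by gluing their boundary
  components in pairs along orientation-reversing homeomorphisms. Let
  $\alpha$ be an essentially free standard $\pi_1(M)$-space and let
  $\alpha_j$ be its restriction to~$\pi_1(W_j)$. Then
  \[ \ifsv M^\alpha=\sum_{j=1}^r\ifsv{W_j,\partial W_j}^{\alpha_j}
     \quad\text{and}\quad
     \ifsv M=\sum_{j=1}^r\ifsv{W_j,\partial W_j}.
  \]
\end{thm}

In particular, $\ifsv M$ does not depend on the gluing maps. For
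ordinary simplicial volume, additivity is due to Gromov~\cite{vbc}. Our
deduction from the mapping theorem follows the argument with medians in
trees of Bucher, Burger, Frigerio, Iozzi, Pagliantini and
Pozzetti~\cite{BBFIPP}. The closest integral foliated results are the
upper bounds for gluings along tori that were developed for graph
manifolds and $3$-manifolds~\cite{FFL,FLMQ}.

\subsection{Application to integral approximation}

In general, $\ifsv M$ and $\|M\|$ differ; this happens for all closed
hyperbolic manifolds of dimension at least~$4$~\cite{FLPS}. An
infinite amenable subgroup with a weak normality property removes the
difference. Normality conditions of this kind were studied for
$L^2$-Betti numbers by Bader, Furman and Sauer~\cite{BFS}.

\begin{thm}\label{thm:approx}
  Let $\alpha$ be an essentially free standard space of a countable
  group~$\Gamma$.
  \begin{enumerate}
  \item Let $M$ be as in Theorem~\ref{thm:main}. Suppose that $\Gamma$
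    has an amenable subgroup any $n+2$ conjugates of which have
    infinite intersection. Then, for all $x\in H_n(M;\Z)$ with
    image~$x_\R$ in real homology,
    \[ \ifsv x^\alpha=\|x_\R\|_1. \]
  \item Let $W$ be an admissible manifold with fundamental
    group~$\Gamma$. If $\Gamma$ has a non-trivial amenable normal
    subgroup, then
    \[ \ifsv{W,\partial W}^\alpha=\|W,\partial W\|. \]
  \end{enumerate}
\end{thm}

The subgroup need not be finitely generated or elementary amenable. In
contrast to~\cite[Section~1.1]{LMS}, nothing is assumed about the
quotient.

\begin{cor}\label{cor:question}
  In the situation of Theorem~\ref{thm:add}, suppose that for each~$j$
  we have $\|W_j,\partial W_j\|>0$ or that $\pi_1(W_j)$ has a
  non-trivial amenable normal subgroup. Then $\|M\|=0$ if and only if
  $\ifsv M^\alpha=0$. If $\pi_1(M)$ is residually finite, this is also
  equivalent to the vanishing of the stable integral simplicial volume
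  of~$M$.
\end{cor}
\begin{proof}
  We always have $\|M\|\leq\ifsv M^\alpha$. If $\|M\|=0$, then
  $\|W_j,\partial W_j\|=0$ for all~$j$ by Gromov's
  additivity~\cite{vbc,BBFIPP}. So Theorem~\ref{thm:approx} applies to
  all pieces, and Theorem~\ref{thm:add} gives $\ifsv M^\alpha=0$. The
  stable integral simplicial volume equals $\ifsv M^\alpha$ for the
  action on the profinite completion~\cite[Theorem~2.6]{FLPS}, which
  is free in the residually finite case.
\end{proof}

\subsection{Application to amenable covers}

We also obtain the integral foliated form of Gromov's amenable
reduction lemma~\cite{gromovcycles}, with constant~$1$. A subset of~$M$
is \emph{amenable} if the fundamental group of each of its
path-components has amenable image in~$\pi_1(M)$.

\begin{cor}\label{cor:colour}
  Let $M$ be an oriented closed connected aspherical triangulated
  $n$-manifold. Suppose that the vertices are coloured so that the full
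  subcomplex spanned by each colour is amenable. Then, for every
  essentially free~$\alpha$, the number $\ifsv M^\alpha$ is at most the
  number of $n$-simplices with $n+1$ different colours.
\end{cor}
\begin{proof}
  Let $Y$ be the set of components of the preimages in~$\ucov M$ of
  these subcomplexes. Its stabilisers are amenable. Let $q$ send each
  vertex to its component, and extend $q$ equivariantly to the free
  $\Gamma$-set~$\ucov M$. Then $q_*$ kills all simplices with a
  repeated colour. We apply Theorem~\ref{thm:main} to the fundamental
  cycle given by the triangulation.
\end{proof}

Given an amenable open cover of multiplicity at most~$n$, take a fine
triangulation and colour each vertex by a member of the cover that
contains its closed star. No simplex has $n+1$ colours, so we
recover~\cite[Theorem~1.2]{LMS}.

\subsection*{Organisation of this article}

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:outline}
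describes the strategy. The dynamical part of the proof of
Theorem~\ref{thm:main} occupies Section~\ref{sec:rokhlin}, and the
topological part Section~\ref{sec:sing}. Theorems~\ref{thm:add}
and~\ref{thm:approx} are proved in Sections~\ref{sec:add}
and~\ref{sec:approx}. We close with examples in Section~\ref{sec:exa}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:prelim}

\subsection{Parametrised chains}

Let $\Gamma$ be a countable group and let
$\alpha\colon\Gamma\actson(X,\mu)$ be a \emph{standard
$\Gamma$-space}, that is, a standard Borel probability space with a
measure preserving action. We put $L:=L^\infty(X,\Z)$.

For a $\Z\Gamma$-module~$C$, we identify $L\otimes_\Z C$ with the
group of Borel maps $X\to C$ with finite image, up to null sets. The
action is $(\gamma c)(x)=\gamma\cdot c(\gamma^{-1}x)$. We denote the
coinvariants by
\[ C^\alpha:=(L\otimes_\Z C)_\Gamma. \]
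Constant functions give a map $C_\Gamma\to C^\alpha$, which we omit
from the notation. Our modules will be generated by a
$\Gamma$-invariant set of \emph{simplices}. For $c\in C^\alpha$, we let
$|c|_1$ be the infimum of $\sum_i\int_X|f_i|\,d\mu$ over all ways of
writing $c=\sum_i f_i\otimes\sigma_i$ with simplices~$\sigma_i$.

\begin{defi}
  A \emph{random map} $C\to D$ between $\Z\Gamma$-modules is a family
  $(\varphi_x)_{x\in X}$ of homomorphisms of abelian groups such that
  $\varphi_{\gamma x}(\gamma c)=\gamma\varphi_x(c)$, and such that
  $x\mapsto\varphi_x(c)$ is Borel with finite image for each $c\in C$.
\end{defi}

Applied pointwise, a random map gives a $\Z\Gamma$-homomorphism
$L\otimes_\Z C\to L\otimes_\Z D$ and hence a homomorphism
$\varphi\colon C^\alpha\to D^\alpha$. If every $\varphi_x$ sends every
simplex to a signed sum of at most $K$ simplices, then
$|\varphi c|_1\leq K\,|c|_1$.

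\subsection{Integral foliated simplicial volume}

Let $W$ be a connected manifold or CW-complex with fundamental
group~$\Gamma$. For a CW-complex, we put $\partial W=\emptyset$. Let
$z\in C_n(W;\Z)=C_n(\ucov W;\Z)_\Gamma$ be a cycle relative
to~$\partial W$. The \emph{parametrised norm} of its class is
\[ \ifsv{[z]}^\alpha:=\inf\bigl\{|z+\partial b+d|_1 \bigm|
   b\in C_{n+1}(\ucov W;\Z)^\alpha,\
   d\in C_n(\partial\ucov W;\Z)^\alpha\bigr\}.
\]
For absolute classes, as in Theorem~\ref{thm:main}, the boundary is
ignored and $d=0$. If $W$ is an oriented compact manifold and $z$ is a
relative fundamental cycle, we write $\ifsv{W,\partial W}^\alpha$. The
infimum over all standard $\Gamma$-spaces is the \emph{integral
foliated simplicial volume} $\ifsv{W,\partial W}$~\cite{schmidt,FFL}.

Integration over~$X$ shows that the parametrised norm is at least the
real $\ell^1$-seminorm. If there is an equivariant measure preserving
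map from $\alpha'$ to~$\alpha$, then pulling back functions shows that
$\ifsv{[z]}^{\alpha'}\leq\ifsv{[z]}^\alpha$.

\subsection{Oriented chains}\label{subsec:oriented}

Let $Y$ be a $\Gamma$-set. The group $O_k(Y)$ is generated by simplices
$[y_0,\dots,y_k]$ with $y_i\in Y$, subject to two relations: permuting
the entries multiplies a simplex by the sign of the permutation, and a
simplex with a repeated entry is zero. Thus $O_k(Y)$ is free abelian,
with one basis element for each subset of cardinality~$k+1$. With the
usual boundary operator, $O_*(Y)$ is a $\Z\Gamma$-chain complex. For a
cycle $c\in O_n(Y)^\alpha$, we set
\[ \|c\|^\alpha:=\inf\bigl\{|c+\partial b|_1\bigm|
   b\in O_{n+1}(Y)^\alpha\bigr\}.
\]

A $\Gamma$-map $u\colon Y\to Y'$ induces a chain map~$u_*$. A
$\Gamma$-map $q\colon\ucov W\to Y$ induces a chain map
$q_*\colon C_*(\ucov W;\Z)\to O_*(Y)$, by applying $q$ to the vertices
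of singular simplices. On parametrised chains, neither map
increases~$|\cdot|_1$.

\subsection{Amenable actions}\label{subsec:ow}

\begin{setup}\label{setup}
  From now on, $\alpha$ is essentially free unless stated otherwise.
  After discarding an invariant null set, we may assume that it is
  free. We fix a Borel injection $\beta\colon X\to\R$.
\end{setup}

\begin{thm}[Ornstein--Weiss~\cite{OW}]\label{thm:ow}
  Let $A\leq\Gamma$ be amenable. There are Borel equivalence relations
  $R_1\subset R_2\subset\cdots$ on~$X$ with finite classes, contained
  in the orbit relation of~$A$, whose union agrees with this orbit
  relation on an $A$-invariant conull set.
\end{thm}

In this situation, we define Borel maps $h_m\colon X\to A$ by requiring
that $h_m(x)^{-1}x$ is the point of the $R_m$-class of~$x$ at which
$\beta$ is minimal.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Outline of the proof of Theorem~\ref{thm:main}}\label{sec:outline}

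The inequality ``$\geq$'' is immediate. For the converse, we have to
lift a cycle $q_*z+\partial b$ from~$Y$ to~$\ucov M$ with almost no
increase in norm. An equivariant section of~$q$ would do this, but
there is none once $Y$ has a non-trivial stabiliser. We proceed as
follows.
\begin{itemize}
\item We lift the chain~$b$ arbitrarily. The lifted cycle lies in the
  correct class, but cancellations that take place in~$Y$ are lost.
\item We construct random self-maps of the fibres of~$q$ that merge any
  two given points of a fibre with probability close to~$1$. They
  restore the lost cancellations up to a small error.
\item Freeness of~$\alpha$ provides an invariant random order on the
  vertices. This lets us convert each oriented simplex into a single
  singular simplex.
\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Merging the fibres}\label{sec:rokhlin}

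\subsection{The merging maps}

\begin{lem}\label{lem:merge}
  Let $P$ be a free $\Gamma$-set, let $Y$ be a $\Gamma$-set with
  amenable stabilisers, and let $q\colon P\to Y$ be a surjective
  $\Gamma$-map. There are maps $\rho^m_x\colon P\to P$, for $m\geq1$
  and $x\in X$, with the following properties.
  \begin{enumerate}
  \item We have $\rho^m_{\gamma x}(\gamma p)=\gamma\rho^m_x(p)$ and
    $q\circ\rho^m_x=q$.
  \item For each~$p$, the map $x\mapsto\rho^m_x(p)$ is Borel with
    finite image.
  \item If $q(p)=q(p')$, then
    $\lim_{m\to\infty}\mu\{x\mid\rho^m_x(p)\neq\rho^m_x(p')\}=0$.
  \end{enumerate}
\end{lem}
\begin{proof}
  We treat each orbit $\Gamma y\subset Y$ separately. Let $A$ be the
  stabiliser of~$y$. The fibre $F:=q^{-1}(y)$ is a free $A$-set. We
  choose a point $p_0\in F$ and an $A$-map $a\colon F\to A$.

  Let $R_m$ and $h_m$ be as in Section~\ref{subsec:ow}. Changing $h_m$
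  on a set of measure at most~$1/m$, we obtain a Borel map
  $h'_m\colon X\to A$ with finite image. For $p\in F$, we set
  \[ \rho^m_x(p):=a(p)\cdot h'_m\bigl(a(p)^{-1}x\bigr)\cdot p_0\in F. \]
  This satisfies $\rho^m_{gx}(gp)=g\rho^m_x(p)$ for all $g\in A$. It
  therefore extends uniquely to $q^{-1}(\Gamma y)$ so that (1) holds.
  Property~(2) is clear.

  By equivariance, it suffices to prove~(3) for $p,p'\in F$. Write
  $g=a(p)$ and $g'=a(p')$. With probability tending to~$1$, the points
  $g^{-1}x$ and $g'^{-1}x$ are $R_m$-equivalent and $h'_m=h_m$ at both
  of them. In this case
  \[ h'_m(g^{-1}x)^{-1}g^{-1}x=h'_m(g'^{-1}x)^{-1}g'^{-1}x. \]
  Freeness gives $g\,h'_m(g^{-1}x)=g'\,h'_m(g'^{-1}x)$, and hence
  $\rho^m_x(p)=\rho^m_x(p')$.
\end{proof}

The maps $\rho^m_x$ induce a random chain map on~$O_*(P)$, and so a
chain map $\rho^m\colon O_*(P)^\alpha\to O_*(P)^\alpha$. It does not
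increase~$|\cdot|_1$ and satisfies $q_*\rho^m=q_*$.

\subsection{The norm estimate}

\begin{lem}\label{lem:estimate}
  In the situation of Lemma~\ref{lem:merge}, every chain
  $c\in O_k(P)^\alpha$ satisfies
  \[ \lim_{m\to\infty}|\rho^mc|_1=|q_*c|_1. \]
\end{lem}
\begin{proof}
  From $q_*\rho^m=q_*$ we get $|\rho^mc|_1\geq|q_*c|_1$.

  Let $\varepsilon>0$. Lifting the simplices in an almost optimal
  expression for~$q_*c$, we find $c'\in O_k(P)^\alpha$ with
  $q_*c'=q_*c$ and $|c'|_1\leq|q_*c|_1+\varepsilon$.

  Every defining relation of~$O_k(Y)$ lifts to a defining relation
  of~$O_k(P)$. So the kernel of $O_k(P)\to O_k(Y)$ is generated by the
  differences
  \[ \delta=[p_0,\dots,p_k]-[p'_0,\dots,p'_k]
     \quad\text{with $q(p_i)=q(p'_i)$ for all~$i$}.
  \]
  The functor $C\mapsto C^\alpha$ is right exact. Hence $c-c'$ is a
  finite sum of terms $f\otimes\delta$ with $f\in L$. For each of them,
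  Lemma~\ref{lem:merge}(3) gives
  \[ |\rho^m(f\otimes\delta)|_1\leq2\,\|f\|_\infty\sum_{i=0}^k
     \mu\{x\mid\rho^m_x(p_i)\neq\rho^m_x(p'_i)\}\longrightarrow0.
  \]
  Therefore $\limsup_m|\rho^mc|_1\leq|c'|_1\leq|q_*c|_1+\varepsilon$.
\end{proof}

\subsection{Random orders}

\begin{lem}\label{lem:order}
  Let $P$ be a free $\Gamma$-set. There are total orders
  $(<_x)_{x\in X}$ on~$P$ such that all sets $\{x\mid p<_xp'\}$ are
  Borel and such that $p<_xp'$ implies
  $\gamma p<_{\gamma x}\gamma p'$.
\end{lem}
\begin{proof}
  Choose a totally ordered set $D\subset P$ of orbit representatives.
  As the action on~$X$ is free, the map
  $\gamma d\mapsto(\beta(\gamma^{-1}x),d)$ from $P$ to $\R\times D$ is
  injective for each~$x$. We pull back the lexicographic order.
\end{proof}

For each~$x$, the simplices $[p_0,\dots,p_k]$ with
$p_0<_x\dots<_xp_k$ form a basis of~$O_k(P)$, and their faces are again
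of this form. In the situation of Lemma~\ref{lem:merge}, we define on
this basis
\[ H^m_x[p_0,\dots,p_k]:=\sum_{i=0}^k(-1)^i\,
   [p_0,\dots,p_i,\rho^m_x(p_i),\dots,\rho^m_x(p_k)].
\]
This is a random map. The standard computation for prisms gives
\begin{equation}\label{eq:prism}
  \partial H^m+H^m\partial=\rho^m-\id,\qquad
  |H^mc|_1\leq(k+1)\,|c|_1\quad\text{for }c\in O_k(P)^\alpha.
\end{equation}

\subsection{Change of the $\Gamma$-set}

\begin{prop}\label{prop:isom}
  Let $u\colon Y\to Y'$ be a $\Gamma$-map between non-empty
  $\Gamma$-sets with amenable stabilisers. Then
  $\|u_*c\|^\alpha=\|c\|^\alpha$ for every cycle $c\in O_n(Y)^\alpha$.
\end{prop}
\begin{proof}
  Clearly $\|u_*c\|^\alpha\leq\|c\|^\alpha$. For the converse, let
  $b'\in O_{n+1}(Y')^\alpha$ and $\varepsilon>0$.

  Choose free $\Gamma$-sets $P_0$ and~$P_1$ with surjective
  $\Gamma$-maps $q\colon P_0\to Y$ and $q'\colon P_1\to Y'$. We extend
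  both maps to $P:=P_0\sqcup P_1$. On~$P_0$ we put $q':=u\circ q$, and
  on~$P_1$ we let $q$ be any $\Gamma$-map to~$Y$.

  Lift $c$ to a chain in $O_n(P_0)^\alpha$. The boundary of the lift is
  killed by~$q_*$. Applying the merging maps of~$q|_{P_0}$ and
  Lemma~\ref{lem:estimate}, we obtain $c_0\in O_n(P_0)^\alpha$ with
  \[ q_*c_0=c\quad\text{and}\quad|\partial c_0|_1\leq\varepsilon. \]

  Choose $b\in O_{n+1}(P)^\alpha$ with $q'_*b=b'$. Then
  $q'_*(c_0+\partial b)=u_*c+\partial b'$. Now let $\rho^m$ be the
  merging maps of $q'\colon P\to Y'$. By Lemma~\ref{lem:estimate}, for
  large~$m$,
  \[ |\rho^m(c_0+\partial b)|_1\leq|u_*c+\partial b'|_1+\varepsilon. \]
  On the other hand, \eqref{eq:prism} shows that
  \[ c+\partial q_*(H^mc_0+\rho^mb)
     =q_*\rho^m(c_0+\partial b)-q_*H^m\partial c_0.
  \]
  Thus $\|c\|^\alpha\leq|u_*c+\partial b'|_1+(n+1)\varepsilon$. We take
  the infimum over $b'$ and~$\varepsilon$.
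\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm:main}}\label{sec:sing}

We now pass from oriented chains to singular chains. For the
applications, we include manifolds with boundary.

\begin{setup}\label{setup:W}
  Let $W$ have fundamental group~$\Gamma$, and let $z\in C_n(W;\Z)$. We
  consider two cases.
  \begin{itemize}
  \item The space $W$ is as in Theorem~\ref{thm:main} and $z$ is a
    cycle. Here we read $\partial W$ as the empty set.
  \item The space $W$ is an admissible $n$-manifold and $z$ is a
    relative fundamental cycle.
  \end{itemize}
  Let $q^W\colon\ucov W\to Y_W$ be the map that collapses each
  component of~$\partial\ucov W$ to a point.
\end{setup}

The components of~$\partial\ucov W$ are contractible, and the
stabilisers of~$Y_W$ are amenable. The chain map $q^W_*$ kills all
simplices of positive dimension in~$\partial\ucov W$. Since $n\geq2$ in
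the second case, $q^W_*z$ is a cycle in both cases.

\begin{prop}\label{prop:sing}
  In the situation of Setup~\ref{setup:W}, we have
  $\ifsv{[z]}^\alpha=\|q^W_*z\|^\alpha$.
\end{prop}
\begin{proof}
  The map $q^W_*$ sends $z+\partial b+d$ to $q^W_*z+\partial q^W_*b$,
  if $d$ lies in the boundary. This proves ``$\geq$''.

  For every tuple $(p_0,\dots,p_k)$ in~$\ucov W$, we choose a singular
  simplex $s(p_0,\dots,p_k)$ with these vertices, equivariantly and
  compatibly with faces. If all $p_i$ lie in one component
  of~$\partial\ucov W$, we choose the simplex inside that component.
  This is possible by induction on~$k$, because $\Gamma$ acts freely on
  tuples, and because $\ucov W$ and its boundary components are
  contractible.

  Using the orders of Lemma~\ref{lem:order} on $P=\ucov W$, we put
  \[ S_x[p_0,\dots,p_k]:=s(p_0,\dots,p_k)
     \quad\text{for }p_0<_x\dots<_xp_k.
  \]
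  This is a random chain map, and the induced map
  $S\colon O_*(\ucov W)^\alpha\to C_*(\ucov W;\Z)^\alpha$ does not
  increase~$|\cdot|_1$. Let $v\colon C_*(\ucov W;\Z)\to O_*(\ucov W)$
  be the chain map induced by the identity of~$\ucov W$, and let
  $\rho^m$ be the merging maps of~$q^W$.

  The composition $S\rho^mv$ defines a $\Z\Gamma$-chain map
  \[ C_*(\ucov W;\Z)\to L\otimes_\Z C_*(\ucov W;\Z) \]
  that extends $\Z\hookrightarrow L$ on augmentations. As $\rho^m_x$
  preserves the fibres of~$q^W$, it sends $C_*(B;\Z)$ to
  $L\otimes_\Z C_*(B;\Z)$ for every component $B$
  of~$\partial\ucov W$. The inclusion of constant functions has the
  same two properties. The complexes $L\otimes_\Z C_*(\ucov W;\Z)$ and
  $L\otimes_\Z C_*(B;\Z)$ are resolutions of~$L$. Induction over a
  $\Z\Gamma$-basis of simplices therefore gives an equivariant chain
  homotopy between the two maps that also preserves the boundary.
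  Consequently,
  \[ S\rho^mvz=z+\partial b_m+d_m \]
  with $b_m\in C_{n+1}(\ucov W;\Z)^\alpha$ and
  $d_m\in C_n(\partial\ucov W;\Z)^\alpha$.

  Let $b'\in O_{n+1}(Y_W)^\alpha$, and lift it to
  $b\in O_{n+1}(\ucov W)^\alpha$. The chain $S\rho^m(vz+\partial b)$ is
  then a competitor in the definition of~$\ifsv{[z]}^\alpha$. By
  Lemma~\ref{lem:estimate},
  \[ \ifsv{[z]}^\alpha\leq\lim_{m\to\infty}|\rho^m(vz+\partial b)|_1
     =|q^W_*z+\partial b'|_1.
  \]
  Taking the infimum over~$b'$ proves ``$\leq$''.
\end{proof}

\begin{rem}
  The competitors constructed in this proof have boundary
  $S\rho^mv\partial z$, whose norm tends to~$0$ by
  Lemma~\ref{lem:estimate}. So $\ifsv{W,\partial W}^\alpha$ can be
  computed with relative cycles of arbitrarily small boundary. This is
  the analogue of Gromov's equivalence theorem~\cite{vbc,BBFIPP}.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
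  In the first case of Setup~\ref{setup:W}, we have $Y_M=\ucov M$ and
  $q^M=\id$. We combine Proposition~\ref{prop:sing} with
  Proposition~\ref{prop:isom} for $u=q$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm:add}}\label{sec:add}

Let $n:=\dim M$ and $\Gamma:=\pi_1(M)$, and let $\Sigma\subset M$ be
the image of the boundaries of the pieces. The manifold~$M$ is a graph
of aspherical spaces with $\pi_1$-injective edge spaces. So $M$ is
aspherical and the groups $\Gamma_j:=\pi_1(W_j)$ inject into~$\Gamma$.
The components of the preimage of~$\Sigma$, called \emph{walls}, cut
$\ucov M$ into \emph{chambers}, each a copy of some~$\ucov W_j$. The
incidence graph~$T$ of chambers and walls is a tree.

Let $q\colon\ucov M\to Y$ collapse each wall to a point. The
stabilisers of~$Y$ are amenable. For a chamber~$K$, we put
$Y_K:=q(K)$. For each~$j$, we fix a chamber over~$W_j$ with
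stabiliser~$\Gamma_j$ and identify its image with~$Y_{W_j}$.

Choose integral relative fundamental cycles $z_j$ of the pieces, and
put $c_j:=q^{W_j}_*z_j$. There is an $n$-chain $d$ in~$\Sigma$ such
that $z:=\sum_jz_j+d$ is a fundamental cycle of~$M$. As $q_*d=0$, the
cycle $q_*z$ is the sum of the images of the~$c_j$.

\begin{lem}\label{lem:tree}
  We have $\|q_*z\|^\alpha=\sum_{j=1}^r\|c_j\|^{\alpha_j}$.
\end{lem}
\begin{proof}
  The inclusions $Y_{W_j}\subset Y$ give ``$\leq$''.

  Each $y\in Y$ determines a vertex $t(y)$ of~$T$, namely the wall
  that it represents or the chamber in whose interior it lies. For a
  chamber~$K$, we define $\pi_K\colon Y\to Y_K$ as follows. If
  $t(y)=K$, then $\pi_K(y):=y$. Otherwise, $\pi_K(y)$ is the first wall
  on the geodesic from $K$ to~$t(y)$. Then $\pi_K$ is the identity
  on~$Y_K$ and is constant on $Y_{K'}$ for every chamber $K'\neq K$.

  Suppose that $\pi_K(y_0),\pi_K(y_1),\pi_K(y_2)$ are distinct. Then no
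  two of the vertices $t(y_0),t(y_1),t(y_2)$ lie in the same component
  of $T\setminus\{K\}$, so $K$ is their median. Hence, for a
  simplex~$\sigma$ of dimension $k\geq2$, there is at most one
  chamber~$K$ with $(\pi_K)_*\sigma\neq0$. In degrees $k\geq2$, we thus
  get equivariant maps
  \[ \bigl((\pi_K)_*\bigr)_K\colon O_k(Y)\to\bigoplus_KO_k(Y_K) \]
  that commute with the boundary operators between these degrees. The
  target is the sum of the modules induced from the
  $\Z\Gamma_j$-modules $O_k(Y_{W_j})$. So we obtain maps
  \[ \Pi\colon O_k(Y)^\alpha\to\bigoplus_{j=1}^rO_k(Y_{W_j})^{\alpha_j} \]
  that do not increase norms, where the target carries the sum of the
  seminorms. Moreover, $\Pi(q_*z)=(c_j)_j$.

  Let $b\in O_{n+1}(Y)^\alpha$ and write $\Pi b=(b_j)_j$. As $n\geq2$,
  \[ |q_*z+\partial b|_1\geq\sum_{j=1}^r|c_j+\partial b_j|_1
     \geq\sum_{j=1}^r\|c_j\|^{\alpha_j}.\qedhere
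  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:add}]
  Theorem~\ref{thm:main} gives $\ifsv M^\alpha=\|q_*z\|^\alpha$, and
  Proposition~\ref{prop:sing} gives
  $\ifsv{W_j,\partial W_j}^{\alpha_j}=\|c_j\|^{\alpha_j}$. So the first
  formula is Lemma~\ref{lem:tree}.

  The product of any standard $\Gamma$-space with the Bernoulli shift
  on $[0,1]^\Gamma$ is essentially free, and passing to this product
  does not increase parametrised norms. Hence the first formula implies
  $\ifsv M\geq\sum_j\ifsv{W_j,\partial W_j}$.

  Conversely, let $\kappa_j$ be an arbitrary standard $\Gamma_j$-space
  for each~$j$. Let $\alpha$ be the product of the Bernoulli shift and
  of the $\Gamma$-spaces coinduced from the~$\kappa_j$. Then $\alpha$
  is essentially free and $\alpha_j$ factors onto~$\kappa_j$. The first
  formula gives
  $\ifsv M\leq\sum_j\ifsv{W_j,\partial W_j}^{\kappa_j}$, and we take
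  the infimum over the~$\kappa_j$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm:approx}}\label{sec:approx}

We show that integer coefficients on a simplex with infinite amenable
stabiliser can imitate real coefficients.

\begin{lem}\label{lem:divide}
  Let $A\leq\Gamma$ be infinite and amenable, let $E$ be the
  conditional expectation onto the $A$-invariant functions on~$X$, and
  let $\varepsilon>0$.
  \begin{enumerate}
  \item For every $t\in\R$, there is an $f\in L$ with
    $\|Ef-t\|_{L^1}\leq\varepsilon$.
  \item For every $f\in L$, there is an $f'\in L$ with the same image
    in the coinvariants~$L_A$ and with
    $\|f'\|_{L^1}\leq\|Ef\|_{L^1}+\varepsilon$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Let $R_m$ and $h_m$ be as in Section~\ref{subsec:ow}. Averaging over
  $R_m$-classes is the conditional expectation~$E_m$ onto the
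  $R_m$-invariant functions. We have $EE_m=E$, and $E_mf\to Ef$
  in~$L^1$ by the reverse martingale theorem.

  \emph{Ad~1.} We may assume that $t\in[0,1]$. From each
  $R_m$-class~$Q$, select the $\lfloor t|Q|\rfloor$ points with the
  smallest values of~$\beta$. Let $f_m$ be the characteristic function
  of the selected set. On~$Q$, we have $|E_mf_m-t|\leq1/|Q|$. The
  $A$-orbits are infinite, so the sizes of the classes tend to infinity
  almost everywhere. By dominated convergence,
  $\|Ef_m-t\|_{L^1}\leq\|E_mf_m-t\|_{L^1}\to0$.

  \emph{Ad~2.} Fix $m$ with
  $\|E_mf\|_{L^1}\leq\|Ef\|_{L^1}+\varepsilon/2$. For $a\in A$, let
  $f_a$ equal $f$ on $\{h_m=a\}$ and zero elsewhere. The series
  $g:=\sum_{a\in A}a^{-1}\cdot f_a$ converges in~$L^1$. At the
  $\beta$-minimal point of an $R_m$-class, $g$ is the sum of $f$ over
  the class; elsewhere it vanishes. As $R_m$ preserves the measure,
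  $\|g\|_{L^1}=\|E_mf\|_{L^1}$. For finite $F\subset A$, the function
  \[ f':=f+\sum_{a\in F}(a^{-1}\cdot f_a-f_a) \]
  lies in~$L$ and has the same image in~$L_A$ as~$f$. If $F$ is large
  enough, then $\|f'-g\|_{L^1}\leq\varepsilon/2$.
\end{proof}

\begin{prop}\label{prop:real}
  Let $Y$ be a $\Gamma$-set with amenable stabilisers in which any
  $n+2$ points have infinite common stabiliser. Let
  $c\in O_n(Y)_\Gamma$ be a cycle that is homologous in
  $(\R\otimes_\Z O_*(Y))_\Gamma$ to $\sum_it_i\sigma_i$, where the
  $t_i$ are real numbers and the $\sigma_i$ are simplices. Then
  $\|c\|^\alpha\leq\sum_i|t_i|$.
\end{prop}
\begin{proof}
  For a simplex~$\sigma$ of dimension $k\leq n+1$, the pointwise
  stabiliser~$\Gamma_\sigma$ is infinite and amenable. Let $E_\sigma$
  be the corresponding conditional expectation. We define a seminorm on
  $L^\infty(X,\R)\otimes_\Z O_k(Y)$ by
  \[ N\Bigl(\sum_\sigma f_\sigma\otimes\sigma\Bigr)
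     :=\sum_\sigma\|E_\sigma f_\sigma\|_{L^1},
  \]
  where $\sigma$ runs through a basis of simplices. It is
  $\Gamma$-invariant. If $\tau$ is a face of~$\sigma$, then
  $\Gamma_\sigma\subset\Gamma_\tau$ and so $E_\tau=E_\tau E_\sigma$.
  Hence $N(\partial e)\leq(k+1)N(e)$ in degree~$k$.

  By Lemma~\ref{lem:divide}(1), every element of $\R\otimes_\Z O_k(Y)$
  is an $N$-limit of elements of $L\otimes_\Z O_k(Y)$. By
  Lemma~\ref{lem:divide}(2), the image in $O_k(Y)^\alpha$ of an element
  $e\in L\otimes_\Z O_k(Y)$ has norm at most~$N(e)$.

  Lift $c$ to $\widetilde c\in O_n(Y)$. By hypothesis, there are a real
  $(n+1)$-chain~$b$, finitely many real $n$-chains~$d_l$, and elements
  $\gamma_l\in\Gamma$ with
  \[ \widetilde c+\partial b+\sum_l(\gamma_ld_l-d_l)=\sum_it_i\sigma_i
     \quad\text{in }\R\otimes_\Z O_n(Y).
  \]
  Let $\varepsilon>0$. We replace $b$ and the $d_l$ by sufficiently
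  $N$-close chains $b'$ and $d'_l$ with coefficients in~$L$. Then
  \[ e:=\widetilde c+\partial b'+\sum_l(\gamma_ld'_l-d'_l)
     \in L\otimes_\Z O_n(Y)
  \]
  satisfies $N(e)\leq\sum_i|t_i|+\varepsilon$. The image of $e$ in
  $O_n(Y)^\alpha$ is $c+\partial b'$. Therefore
  $\|c\|^\alpha\leq\sum_i|t_i|+\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
  In both parts, only ``$\leq$'' needs proof.

  \emph{Ad~1.} Let $A$ be the given subgroup. Then $Y:=\Gamma/A$
  satisfies the hypothesis of Proposition~\ref{prop:real}. Choose a
  $\Gamma$-map $q\colon\ucov M\to Y$ and an integral cycle $z$
  representing~$x$. If $z'$ is a real cycle representing~$x_\R$, then
  $q_*z$ and $q_*z'$ are homologous over~$\R$. Theorem~\ref{thm:main}
  and Proposition~\ref{prop:real} give
  $\ifsv x^\alpha=\|q_*z\|^\alpha\leq|z'|_1$.

  \emph{Ad~2.} Let $A$ be a non-trivial amenable normal subgroup. It is
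  infinite because $\Gamma$ is torsion-free. Let $u\colon Y_W\to Y$ be
  the projection to the $\Gamma$-set of $A$-orbits. The stabiliser
  of~$u(y)$ is the product of $A$ with the stabiliser of~$y$. It is
  thus amenable and contains~$A$, so Proposition~\ref{prop:real}
  applies to~$Y$. Let $z$ be an integral and $z'$ a real relative
  fundamental cycle. As $q^W_*$ kills the $n$-chains in the boundary,
  $u_*q^W_*z$ and $u_*q^W_*z'$ are homologous over~$\R$.
  Propositions~\ref{prop:sing}, \ref{prop:isom} and~\ref{prop:real}
  give
  \[ \ifsv{W,\partial W}^\alpha=\|q^W_*z\|^\alpha
     =\|u_*q^W_*z\|^\alpha\leq|z'|_1.
  \]
  In both parts, we conclude by taking the infimum over~$z'$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples}\label{sec:exa}

\begin{example}[hyperbolic pieces times tori]
  Let $M$ be glued from pieces $W_j=V_j\times T^{k_j}$, where $V_j$ is
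  an oriented finite-volume hyperbolic manifold of dimension at
  least~$2$ with its cusps truncated, and $k_j\geq0$. These pieces are
  admissible. If $k_j>0$, then $\pi_1(W_j)$ has non-trivial centre, and
  $\|W_j,\partial W_j\|=0$ because the pair has a self-map of
  degree~$2$. Theorems~\ref{thm:add} and~\ref{thm:approx} show that
  \[ \ifsv M=\sum_{j\colon k_j=0}\ifsv{V_j,\partial V_j} \]
  for all gluing maps. Each of these summands is at least
  $\|V_j,\partial V_j\|>0$~\cite{vbc}.
\end{example}

\begin{example}[a circle factor lowers the norm]
  Let $V$ be an oriented closed connected hyperbolic manifold of
  dimension $n\geq4$, and let $x\in H_n(V\times S^1;\Z)$ be the class
  of the first factor. As $V$ is a retract of $V\times S^1$, we have
  $\|x_\R\|_1=\|V\|$. Theorem~\ref{thm:approx} and~\cite{FLPS} give
  \[ 0<\ifsv x^\alpha=\|V\|<\ifsv V \]
  for every essentially free standard $\pi_1(V\times S^1)$-space. So
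  the common value in Theorem~\ref{thm:approx}(1) can be positive.
  Moreover, inclusions of retracts need not preserve parametrised
  norms, although they preserve $\ell^1$-seminorms.
\end{example}

\begin{example}[the hypotheses]
  Neither freeness nor amenability can be dropped from
  Theorem~\ref{thm:main}. Let $Y$ be a point, so that $q_*z=0$ in
  positive degrees. For $M=S^1$, the stabiliser is amenable, but the
  trivial parameter space gives $\ifsv M^\alpha=1$. For a closed
  hyperbolic surface~$M$, we have $\ifsv M^\alpha\geq\|M\|>0$ for
  every~$\alpha$.
\end{example}

\end{document}
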